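\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RO}{\mathbb{R}\Omega_{K}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Non-isotopic real symplectic forms on $S^2\times S^2$]
{Non-isotopic real symplectic forms on $S^2\times S^2$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tau$ be a reflection or the antipodal map of $S^2$. Smirnov proved that
the space of monotone symplectic forms on $S^2\times S^2$ reversed by
$\tau\times\tau$ has infinitely many components in the first case and at least
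two in the second. We derive both results from one explicit sequence of forms
and one lemma about equivariant maps to $S^2$. In the second case the argument
gives four components.
\end{abstract}

\maketitle

\section{Introduction}
Must two cohomologous symplectic forms on a closed four-manifold be isotopic?
Lin and Wu \cite{LW} have shown that on irrational ruled surfaces they need not
be. Some years earlier, Smirnov \cite{Sm} found that in the presence of an
anti-symplectic involution uniqueness fails already on $S^2\times S^2$. The
purpose of this note is to give a short proof of his results.

Consider the quadrics
\[
X_1=\{u_0^2+u_1^2=u_2^2+u_3^2\},\qquad X_2=\{u_0^2+u_1^2+u_2^2+u_3^2=0\}
\]
in $\CP^3$, and let $\sigma$ be complex conjugation. A symplectic form $\eta$
on either quadric is \emph{anti-invariant} if $\sigma^*\eta=-\eta$. As in
\cite{Sm}, we call it \emph{monotone} if it represents the anticanonical class
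$-K$. Write $\RO$ for the space of monotone anti-invariant symplectic forms,
with the $C^\infty$ topology.

\begin{theorem}[Smirnov]\label{thm1}
For $X_1$, the set $\pi_0(\RO)$ is infinite.
\end{theorem}

\noindent
The next statement appears in \cite{Sm} with two in place of four.

\begin{theorem}\label{thm2}
For $X_2$, the set $\pi_0(\RO)$ has at least four elements.
\end{theorem}

The same forms serve for both theorems. Continue a pair $(x,y)\in S^2\times S^2$
to a sequence $p_0=x,\ p_1=y,\ p_2,\dots$ of equally spaced points on a great
circle. Each $p_k$ is then a map $S^2\times S^2\to S^2$, and our forms are
$p_k^*\mu+p_{k+1}^*\mu$, where $\mu$ is the area form. A path between two of
them yields an equivariant homotopy between two of the maps $p_k$
(Lemma~\ref{lem1}). For $X_1$ this is impossible, because when $x$ is a fixed
point of the equator and $y$ goes once around the equator, $p_k$ goes around
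$k$ times. For $X_2$ the obstruction is the generator of $\pi_1(\SO(3))$.

Several ideas here are Smirnov's. He applies Gromov's theorem on rulings
\cite{Gr} to anti-invariant almost-complex structures, and that theorem is the
one deep input in both proofs. He separates the forms on $X_1$ by means of the
first homology of the real torus. He also introduces the map
$(x,y)\mapsto(p_2,y)$, though only for $X_2$. Our Lemma~\ref{lem1} is a weaker,
homotopical relative of the last lemma of \cite{Sm}, in which both rulings of
$X_2$ are straightened by an equivariant isotopy; see \cite{KM} for a similar
straightening. No result of \cite{Sm} is assumed below.

The simplification comes from using that one formula for both quadrics and
from recording only the homotopy class of one projection. For
Theorem~\ref{thm1}, we no longer have to extend a twist from a neighbourhood of
the real torus using $\pi_1(\mathrm{Diff}(S^2))$, to study real holomorphic
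curves, or to make Moser's argument equivariant. For Theorem~\ref{thm2}, a single
square of maps $S^2\to S^2$ replaces the mapping torus over $\Gr(2,4)$, the
computation of its Stiefel--Whitney classes, and the connectedness of
$\mathrm{Diff}(\mathbb{RP}^2)$.

Producing non-isotopic forms by twisting a product form goes back to McDuff
\cite{McD}. The shift $(p_0,p_1)\mapsto(p_1,p_2)$ is the familiar action of a
braid generator on pairs of points of a sphere; see \cite[\S2]{FW}. Our forms
are all diffeomorphic to one another, in agreement with the classification of
Kharlamov and Shevchishin \cite{KS}. We do not know whether they occupy more
than four components in the case of $X_2$.

\section{Proof of Theorem \ref{thm1}}
We treat the two quadrics together until the last step. In the coordinates
$v_0=u_0+iu_1$, $v_1=u_0-iu_1$, $v_2=u_2+iu_3$, $v_3=u_2-iu_3$ their equations
read $v_0v_1=\pm v_2v_3$. The functions $z=v_2/v_0$ and $w=v_3/v_0$ identify
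each with $\CP^1\times\CP^1$, and $\sigma(z,w)=(\pm1/\bar z,\pm1/\bar w)$. So
we may work with
\[
X=S^2\times S^2\subset\R^3\times\R^3,\qquad \sigma=\tau\times\tau,
\]
where $\tau$ is the reflection in the equatorial plane for $X_1$, and
$\tau=-\id$ for $X_2$. Let $\mu$ be the round area form of total area $2$, and
let $(\omega,J,g)$ be the product K\"ahler structure with
$\omega=\mu\oplus\mu$. Then $\omega\in\RO$.

Denote by $R_y\in\SO(3)$ the half-turn about the axis $y$, and set
\[
f(x,y)=(y,R_yx)=(y,\ 2\langle x,y\rangle y-x).
\]
This is a diffeomorphism which fixes the diagonal pointwise. It commutes with
$\sigma$, since $\tau$ is orthogonal. Shrinking the angle of rotation from
$\pi$ to $0$ deforms $f$ to the swap of the two factors, so $f$ preserves
$[\omega]$. Therefore
\[
\omega_k:=(f^k)^*\omega\in\RO\qquad\text{for all }k\in\Z.
\]
As $f^*$ is a homeomorphism of $\RO$, the forms $\omega_j$ and $\omega_{j+k}$
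lie in the same component if and only if $\omega_0$ and $\omega_k$ do.

Let $p_k\colon X\to S^2$ be the first component of $f^k$, so that
$f^k=(p_k,p_{k+1})$ and $p_k(x,x)=x$. These maps are \emph{equivariant}, meaning
that $p_k\circ\sigma=\tau\circ p_k$. To relate them to the forms we use
Gromov's theorem, in which no involution appears. Put $I=[0,1]$ and
$F=[\mathrm{pt}\times S^2]$.

\begin{theorem}[Gromov {\cite[2.4.A$_1$]{Gr}}; see also
{\cite[\S\S9.4--9.5]{MS2}}]\label{thm3}
Let $\eta_t$, $t\in I$, be a smooth path of cohomologous symplectic forms on
$X$ with $\eta_0=\omega$, and let $J_t$ be a smooth path of $\eta_t$-compatible
almost-complex structures. Then the sets $C\times\{t\}$, where $C$ is a
$J_t$-holomorphic sphere of class $F$, are the fibres of a smooth fibration
$\Pi\colon X\times I\to B$. The base $B=\bigcup_t B_t$ is a smooth bundle of
two-spheres over $I$.
\end{theorem}

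\noindent
The theorem is usually stated for $\eta_t\equiv\omega$. The ordinary Moser
isotopy \cite[Theorem~3.2.4]{MS1} reduces the version above to that case.

\begin{lemma}\label{lem1}
Suppose that $\omega_0$ and $\omega_k$ lie in the same component of $\RO$, and
let $n$ be whichever of $k$, $k+1$ is even. Then $p_0$ and $p_n$ are
equivariantly homotopic.
\end{lemma}

\begin{proof}
The space $\RO$ is open in an affine space of forms, so it contains a smooth
path $\eta_t$ from $\omega_0$ to $\omega_k$. Take the $\sigma$-invariant metrics
$g_t=(1-t)g+t(f^k)^*g$, and define $\eta_t$-compatible structures $J_t$ by the
usual polar formula \cite[\S2.5]{MS1}:
\[
\eta_t=g_t(A_t\,\cdot\,,\cdot\,),\qquad J_t=A_t(-A_t^2)^{-1/2}.
\]
Then $J_0=J$ and $J_1=(f^k)^*J$. The $J_0$-spheres of class $F$ are the fibres
of $p_0$. Since $f$ acts on homology as the swap, the $J_1$-spheres of class $F$
are the fibres of $p_n$.

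The involution $\sigma$ changes the sign of $\eta_t$, hence of $A_t$ and of
$J_t$, and $\sigma_*F=-F$. It therefore permutes the $J_t$-spheres of class $F$,
reversing their orientations, and descends to a smooth involution of $B$ over
$I$. Lift $\partial/\partial t$ to a vector field on $B$ and average it under
this involution. Flowing back to $t=0$ gives an equivariant retraction $r$ of
$B$ onto $B_0$, which $p_0$ identifies with $(S^2,\tau)$. Thus
\[
P_t(q):=r(\Pi(q,t)),\qquad q\in X,
\]
is an equivariant homotopy from $P_0=p_0$ to a map $P_1$ which is constant on
the fibres of $p_n$. The points $q$ and $(p_n(q),p_n(q))$ lie on the same fibre
of $p_n$. Hence $q\mapsto P_t(p_n(q),p_n(q))$ is an equivariant homotopy from
$p_n$ to the same map $P_1$.
\end{proof}

Now let $\tau$ be the reflection. Its fixed set is the equator, consisting of
the points $e_\theta=(\cos\theta,\sin\theta,0)$. An equivariant map $X\to S^2$
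sends the loop of fixed points $\theta\mapsto(e_0,e_\theta)$ into the equator,
and the degree of the resulting loop does not change under equivariant homotopy.
From $f(e_\alpha,e_\beta)=(e_\beta,e_{2\beta-\alpha})$ we get
\[
p_n(e_0,e_\theta)=e_{n\theta},
\]
so for $p_n$ this degree is $n$. By Lemma~\ref{lem1}, no $\omega_k$ with
$k\geq1$ lies in the component of $\omega_0$. The forms $\omega_k$, $k\in\Z$,
therefore lie in pairwise distinct components, and Theorem~\ref{thm1} is
proved.\qed

\begin{remark}
The forms $\omega_k$ cannot be separated by the homotopy theory of
non-degenerate forms, which explains the appeal to Theorem~\ref{thm3}. To see
this we use Thurston's trick \cite{Th}. Put $\mu_k=p_k^*\mu$. Since $R_y$
preserves area, $\mu_1\wedge\mu_2=\mu_1\wedge\mu_0$. The anti-invariant form
$\mu_1+\varepsilon((1-s)\mu_0+s\mu_2)$ is thus symplectic for all
$\varepsilon>0$ when $s\in\{0,1\}$, and for all $s\in I$ when $\varepsilon>0$ is
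small. So $\omega_0$ and $\omega_1$, and hence all the $\omega_k$, are joined by
anti-invariant symplectic forms once the cohomology class is allowed to vary.
\end{remark}

\section{Proof of Theorem \ref{thm2}}
We keep the notation of the previous section and take $\tau=-\id$.

Let $M$ be the space of continuous maps $S^2\to S^2$ of degree one. We need the
classical fact that the inclusion $\SO(3)\subset M$ induces an isomorphism
\begin{equation}\label{eq:pi1}
\Z_2=\pi_1(\SO(3))\longrightarrow\pi_1(M).
\end{equation}
Indeed, evaluation at a point fibres both spaces over $S^2$, with connected
fibres. On the fundamental groups of the fibres the inclusion induces the
Hopf--Whitehead homomorphism $\pi_1(\SO(2))\to\pi_3(S^2)$ \cite{Wh}. This sends
a generator to the Hopf map and so is an isomorphism. The five lemma now gives
\eqref{eq:pi1}.

\begin{lemma}\label{lem2}
The maps $p_0(x,y)=x$ and $p_2(x,y)=R_yx$ are not equivariantly homotopic.
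\end{lemma}

\begin{proof}
The formula $\bar h(x)=-h(-x)$ defines an involution of $M$ which fixes $\SO(3)$
pointwise. Suppose that $P_t$ is an equivariant homotopy from $p_0$ to $p_2$,
and consider the square
\[
I\times[0,\pi]\to M,\qquad (t,\theta)\mapsto P_t(\,\cdot\,,e_\theta).
\]
Its side $t=0$ is constant, and its side $t=1$ is the loop
$\rho(\theta)=R_{e_\theta}$. Its side $\theta=0$ is a path $\gamma$ from $\id$
to $R_{e_0}$. Its side $\theta=\pi$ is $\bar\gamma$, because
$P_t(x,-e_0)=-P_t(-x,e_0)$. Hence $\gamma\cdot\rho\simeq\bar\gamma$ relative to
endpoints.

Since \eqref{eq:pi1} is surjective, $\gamma$ is homotopic relative to endpoints
to a path in $\SO(3)$. The involution fixes that path, so
$\bar\gamma\simeq\gamma$. Thus $\rho$ is contractible in $M$, and, since
\eqref{eq:pi1} is injective, also in $\SO(3)$. But $R_{e_\theta}R_{e_0}$ is the
rotation through $2\theta$ about the vertical axis, so $\rho$ generates
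$\pi_1(\SO(3))$. Hence no such $P_t$ exists.
\end{proof}

Composing with $f^{-2}$, we see that $p_{-2}$ and $p_0$ are not equivariantly
homotopic either. By Lemma~\ref{lem1}, none of $\omega_1$, $\omega_2$,
$\omega_{-3}$ lies in the component of $\omega_0$. So two forms whose indices
differ by $1$, $2$ or $3$ never share a component. In particular
$\omega_0,\omega_1,\omega_2,\omega_3$ represent four components, and
Theorem~\ref{thm2} is proved.\qed

\begin{remark}
Lemma~\ref{lem2} also recovers Smirnov's observation that the diffeomorphism of
$\Gr(2,4)=X/\sigma$ induced by $\varphi(x,y)=(R_yx,y)$ is not homotopic to the
identity. A homotopy would lift to a homotopy, commuting with $\sigma$, from
$\id$ to $\varphi$ or to $\sigma\varphi$. The map $\sigma\varphi$ is excluded
because it acts on $H_2(X)$ by $-1$. For $\varphi$, the first component of the
lift contradicts the lemma.
\end{remark}

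\end{document}
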